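\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Weakly Normally Hyperbolic Invariant Manifolds]{Weakly Normally Hyperbolic Invariant Manifolds:\\ A Persistence Criterion and Sharp Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{normally hyperbolic invariant manifolds, averaging theory, resonances, small divisors}
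\subjclass[2020]{34C29, 34C45, 37D10}

\begin{abstract}
We study the persistence of a compact normally hyperbolic invariant manifold $M$ of $\dot x=\e^\ell f(x)$ under perturbations of order $\e^{\ell+1}$ that depend on fast angles. Novaes and Pereira proved persistence for attracting tori with trivial normal bundle under time-periodic perturbations. We allow an arbitrary $M$, any number of angles, and any smooth nonvanishing frequency vector $\omega(x)$. We prove that persistence holds for every $\ell$ if and only if $\omega$ has constant direction on $M$ and this direction is Diophantine relative to the span of the derivatives of $\omega$. For constant frequencies, $C^1$ regularity suffices. When the orbits in $M$ meet resonances with maximal order of contact $q$, in a quantitative sense, the exact range of persistence is $\ell<1+1/q$. Averaging principles for one and for several frequencies follow.
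\end{abstract}

\maketitle

\section{Introduction and statement of results}

A compact normally hyperbolic invariant manifold survives every perturbation that is small enough in the $C^1$ norm \cite{Fe,HPS}. The permitted size depends on the strength of the hyperbolicity, and in many applications the hyperbolicity is created by the small parameter itself. The model case is
\begin{equation}\label{eq:periodic}
\dot x=\e^\ell f(x)+\e^{\ell+1}h(t,x,\e),
\end{equation}
with $h$ periodic in $t$. In the slow time $\e^\ell t$ the perturbation has frequency of order $\e^{-\ell}$, so it is not $C^1$-small in the extended phase space.

Integral manifolds of such equations go back to Bogoliubov and Mitropolsky \cite{BM} and Hale \cite{Ha}. General non-autonomous theorems can be found in \cite{He,Yi,El}. Kopell \cite{Ko} proposed a continuation argument for weakly hyperbolic manifolds. Chicone and Liu \cite{CL} repaired it for a class of planar limit cycles, and Pereira, Novaes and C\^andido \cite{PNC} enlarged that class. Our starting point is the recent theorem of Novaes and Pereira \cite[Theorem A]{NP}. For $f$ and $h$ of class at least $C^3$, it turns an attracting, absolutely normally hyperbolic $C^3$ torus of $\dot x=f(x)$ with trivial normal bundle into a family of normally hyperbolic tori of \eqref{eq:periodic}, which converges in $C^1$ as $\e\to0$. A gap of one power of $\e$ suffices, however large $\ell$ is.

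In \eqref{eq:periodic}, time is a single fast angle whose speed does not depend on $x$. A perturbed integrable system has several fast angles, and their speeds do depend on $x$. We therefore consider
\begin{equation}\label{eq:main}
\begin{aligned}
\dot\theta&=\omega(x)+\e^\ell\nu(x,\e)+\e^{\ell+1}g(\theta,x,\e),\\
\dot x&=\e^\ell f(x)+\e^{\ell+1}h(\theta,x,\e),
\end{aligned}
\end{equation}
where $\theta\in\T^m=\R^m/2\pi\Z^m$, $x\in\R^n$, and $\ell>0$ is real. This is the form of a system whose terms of order $\e^\ell$ have been averaged. Equation \eqref{eq:periodic} is the case $m=1$, $\omega$ constant, $\nu=g=0$. Our aim is to determine exactly when the conclusion of \cite{NP} holds for \eqref{eq:main}.

Throughout, $\varphi^s$ is the flow of $f$, and $M\subset\R^n$ is a compact connected invariant manifold without boundary, of dimension less than $n$. We assume that $M$ is $r$-normally hyperbolic for an integer $r\ge1$, in the relative sense recalled in Section \ref{sec:NH}. Its topology, normal bundle and stability type are arbitrary. All questions are local near $M$, so we take all functions to be defined for $x\in\R^n$ with bounded derivatives, and $f$ to have compact support. The perturbation $(\nu,g,h)$ is \emph{$C^j$-admissible} if its $C^j$ norm in $(\theta,x)$ is bounded independently of $\e$, and \emph{admissible} if this holds for every $j$.

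We say that manifolds $\M_\e$ \emph{converge in $C^j$} to $\T^m\times M$ if
\[
\M_\e=\{(\theta,\F_\e(\theta,p)):\theta\in\T^m,\ p\in M\},
\]
where $\F_\e$ tends to $(\theta,p)\mapsto p$ in the $C^j$ norm as $\e\to0^+$.

\begin{definition}\label{def:persist}
$M$ \textbf{persists in $C^j$} if it has a neighborhood $\U$ with the following property. For small $\e>0$, the maximal invariant set $\M_\e$ of \eqref{eq:main} in $\T^m\times\U$ is an $r$-normally hyperbolic manifold, with as many stable and unstable directions as $M$. It lies within $O(\e)$ of $\T^m\times M$ and converges to it in $C^j$.

A perturbation \textbf{breaks} $M$ if no family of normally hyperbolic invariant manifolds of \eqref{eq:main} converges in $C^1$ to $\T^m\times M$.
\end{definition}

Persistence includes uniqueness in a fixed neighborhood, as in \cite{Ma}. Breaking denies even the existence statement of \cite{NP}.

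\subsection{Persistence of weakly normally hyperbolic manifolds}
For constant frequencies, normal hyperbolicity is the only hypothesis needed.

\begin{mtheorem}\label{thm:A}
Let $\omega\in\R^m$ be any constant vector and let $1\le r'\le r$. If $f$ is of class $C^{r'}$, then $M$ persists in $C^{r'}$ for every $\ell>0$ and every $C^{r'}$-admissible perturbation.
\end{mtheorem}

This contains \cite[Theorem A]{NP}, since absolute normal hyperbolicity is also inherited (Remark \ref{rm:abs}). The proof is a short reduction to the classical theorem.

Our main result treats variable frequencies. For smooth (that is, $C^\infty$) $\omega$, let $V\subset\R^m$ be the linear span of the values on $M$ of $\omega$ and of all its partial derivatives of all orders. Let $\Pi$ be the orthogonal projection onto $V$.

\begin{mtheorem}\label{thm:B}
Let $f$ and $\omega$ be smooth, with $\omega\neq0$ at every point of $M$. The following are equivalent.
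\begin{enumerate}[label=$(\alph*)$]
\item For every $\ell>0$, $M$ persists in $C^r$ under every admissible perturbation.
\item For no positive integer $\ell$ does an admissible perturbation break $M$.
\item The direction $\omega/|\omega|$ equals a constant $\omega_0$ on $M$, and for every $\eta>0$ there are $\gamma,\tau>0$ such that
\begin{equation}\label{eq:dio}
|k\cdot\omega_0|\ge\gamma\,|k|^{-\tau}\,|\Pi k|^{1+\eta}\qquad\text{for all }k\in\Z^m\setminus\{0\}.
\end{equation}
\end{enumerate}
\end{mtheorem}

Condition $(c)$ does not involve the dynamics on $M$. If $m=1$, or if the direction of $\omega$ is constant in a neighborhood of $M$, then $V=\R\omega_0$ and $(c)$ always holds. If $V=\R^m$, then \eqref{eq:dio} says that $\omega_0$ is Diophantine. Intermediate cases occur. For $M=\{0\}\subset\R$ and $\omega(x)=(1,\alpha,\beta+x)$, the condition holds for every $\alpha$, rational or Liouville included, and almost every $\beta$.

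The closest earlier results known to us concern an attracting equilibrium $M$ with Diophantine or sufficiently nonresonant frequencies. They are due to Stoffer \cite{St} and Hairer and Lubich \cite{HL}; see also \cite{BG}. They give sufficient conditions only.

\subsection{Sharp thresholds in the presence of resonances}
When $(c)$ fails, one can ask for which $\ell$ persistence still holds. Put $\delta=\e^\ell$. The hyperbolicity then has size $\delta$ and the perturbation has size $\delta^{1+1/\ell}$. In particular, after renaming $\e$, a system of the form \eqref{eq:main} is also of that form for every larger $\ell$. We write $\mathcal L_f$ for differentiation along $f$.

\begin{mtheorem}\label{thm:C}
Let $f$ and $\omega$ be smooth, and let $q\ge1$ be an integer.
\begin{enumerate}[label=$(\roman*)$]
\item If $\ell<1$, then $M$ persists in $C^1$ under every admissible perturbation.
\item The same holds for all $\ell<1+1/q$ if there are $\gamma,\tau>0$ such that
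\begin{equation}\label{eq:type}
\max_{0\le j\le q}|k\cdot\mathcal L_f^j\omega(p)|\ge\gamma|k|^{-\tau}\qquad\text{for all }p\in M,\ k\in\Z^m\setminus\{0\}.
\end{equation}
\item Suppose that, for some $k\in\Z^m$ and $x_*\in M$, the function $s\mapsto k\cdot\omega(\varphi^s(x_*))$ has a zero of order exactly $q$ at $s=0$. Then, for every $\ell\ge1+1/q$, some admissible perturbation breaks $M$.
\item If that function vanishes identically and $k\cdot D\omega(x_*)$ is nonzero on $T_{x_*}M$, then, for every $\ell\ge1$, some admissible perturbation breaks $M$.
\end{enumerate}
\end{mtheorem}

Thus, under the hypotheses of $(ii)$ and $(iii)$, the critical size of the perturbation is $\delta^{2-1/(q+1)}$. Condition \eqref{eq:type} holds, for instance, if $\omega,\dots,\mathcal L_f^q\omega$ span $\R^m$ at each point of $M$. Every $q$ occurs already for $m=2$. On a cycle with angular coordinate $p$ and $p'=1$, take $\omega=(\cos p,\sin p)$ for $q=1$, and $\omega=(1,\sin^qp)$ for $q\ge2$.

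Part $(i)$ is the familiar requirement that the perturbation be smaller than the square of the dissipation (see, e.g., \cite{Mas}), and is included for comparison. The use of oscillatory integrals in $(ii)$ follows an idea of Samoilenko and Petrishin \cite{SP}, whose frequencies are prescribed functions of the slow time. The mechanism behind $(iii)$ is scattering on a resonance; see \cite{NO} and its references.

We do not determine the critical $\ell$ in the remaining cases. Also, the negative results exclude $C^1$-convergent normally hyperbolic families; they do not exclude invariant manifolds that are merely $C^0$-close to $\T^m\times M$.

\subsection{An averaging principle}
The preceding results apply to systems that have not yet been averaged.

\begin{mtheorem}\label{thm:D}
\begin{enumerate}[label=$(\roman*)$]
\item Let $\ell$ be a positive integer, and let
\[
\dot x=\sum_{i=1}^{\ell}\e^iF_i(t,x)+\e^{\ell+1}\tilde F(t,x,\e)
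\]
be periodic in $t$ and of class $C^j$, with $j\ge\max\{\ell+1,r\}$. Suppose that its averaged functions of order less than $\ell$ vanish, and that the one of order $\ell$ is $f$. Then, for small $\e>0$, its extended phase space contains an $r$-normally hyperbolic invariant $C^r$ manifold, which converges in $C^1$ to $\T^1\times M$.
\item Let $f$ and $\omega$ be smooth, with $\omega\ne0$ on $M$. Consider
\[
\dot\theta=\omega(x)+\e^\ell G(\theta,x,\e),\qquad\dot x=\e^\ell F(\theta,x,\e),
\]
where, in every $C^j$ norm, $F$ and $G$ are bounded and the $\theta$-average of $F$ is $f+O(\e)$. If $\omega/|\omega|$ is constant and Diophantine on $M$, then, for small $\e>0$, there is an $r$-normally hyperbolic invariant manifold, which converges in $C^r$ to $\T^m\times M$. If $V=\R^m$, this condition is also necessary for the conclusion to hold for all such $\ell$, $F$ and $G$.
\end{enumerate}
\end{mtheorem}

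For comparison, \cite[Theorem B]{NP} gives $(i)$ for attracting tori with trivial normal bundle when $j\ge\ell+\max\{3,r\}$.

\subsection{Structure of the paper}
Section \ref{sec:NH} collects the facts about normal hyperbolicity that we need. Section \ref{sec:cover} proves a general persistence result and deduces Theorem \ref{thm:A}. Theorem \ref{thm:C} is proved in Section \ref{sec:C}, and is used in the proof of Theorem \ref{thm:B} in Section \ref{sec:B}. Section \ref{sec:D} proves Theorem \ref{thm:D}. Everywhere, $\delta=\e^\ell$, and a prime on a function of the slow time $s=\delta t$ denotes its derivative.

\section{Normal hyperbolicity}\label{sec:NH}

\begin{definition}
A compact invariant $C^1$ manifold $\Lambda$ of a flow, or of the iterates of a diffeomorphism, $\Phi^t$ is \textbf{$r$-normally hyperbolic} if there are a continuous invariant splitting $T\Lambda\oplus E^s\oplus E^u$ of the ambient tangent bundle over $\Lambda$ and a time $t>0$ such that, for all $p\in\Lambda$ and $0\le j\le r$,
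\[
\|D\Phi^t|_{E^s_p}\|\,\|(D\Phi^t|_{T_p\Lambda})^{-1}\|^j<1,\qquad
\|(D\Phi^t|_{E^u_p})^{-1}\|\,\|D\Phi^t|_{T_p\Lambda}\|^j<1.
\]
If $\Lambda$ is a point, only $j=0$ is required. \textbf{Normally hyperbolic} means $1$-normally hyperbolic.
\end{definition}

We use the classical theorem in the following form; see \cite[Theorem 4.1]{HPS}, and also \cite{Fe,Ma}.

\begin{theorem}\label{thm:HPS}
Let $\Lambda$ be $r$-normally hyperbolic for a $C^{r'}$ diffeomorphism $\Phi$, where $1\le r'\le r$. Then $\Lambda$ is of class $C^{r'}$, and it is the maximal invariant set in some neighborhood $\mathcal N$. If $\tilde\Phi$ is $C^{r'}$-close to $\Phi$, its maximal invariant set in $\mathcal N$ is a normally hyperbolic manifold $\tilde\Lambda$. As $\tilde\Phi\to\Phi$, this manifold converges to $\Lambda$ in $C^{r'}$ and its splitting converges uniformly. In particular, $\tilde\Lambda$ is $r$-normally hyperbolic.
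\end{theorem}

The next lemma locates invariant sets without using any derivative of the perturbation.

\begin{lemma}\label{lem:apriori}
There are a compact neighborhood $\U$ of $M$ and $C>0$ such that every $C^1$ curve $x:\R\to\U$ satisfies
\[
\sup_s\dist(x(s),M)\le C\sup_s\int_s^{s+1}|x'-f(x)|.
\]
\end{lemma}

\begin{proof}
Otherwise there are curves $x_i$ for which the left side equals $d_i>0$, with $d_i\to0$, and the supremum on the right is $o(d_i)$. Shift time so that $\dist(x_i(0),M)\ge d_i/2$, and let $p_i\in M$ be a nearest point to $x_i(0)$. Put $\xi_i(s)=(x_i(s)-\varphi^s(p_i))/d_i$. Along a subsequence, $p_i\to p$ and $\xi_i(0)\to\xi$, where $\xi\neq0$ is orthogonal to $T_pM$.

By Gr\"onwall's inequality, $\xi_i(s)\to D\varphi^s(p)\xi$ for each $s$. Since $M$ is $C^1$, this limit is within distance $1$ of $T_{\varphi^s(p)}M$. Hence the components of $\xi$ in $E^s$ and $E^u$ have bounded orbits in both time directions. They must vanish, so $\xi\in T_pM$, a contradiction.
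\end{proof}

We fix this $\U$. We also fix a tubular retraction $\mathrm{pr}$ onto $M$, as smooth as $M$, and normalize the maps $\F_\e$ by $\mathrm{pr}(\F_\e(\theta,p))=p$. Then $\F_\e$ is determined by $\M_\e$, and
\begin{equation}\label{eq:fiber}
|\F_\e(\theta,p)-p|\le C\dist(\F_\e(\theta,p),M).
\end{equation}

All our negative results rest on the following observation. An integer vector is \emph{primitive} if its entries have no common factor.

\begin{lemma}\label{lem:slice}
Let $\e\to0$, possibly along a sequence. Suppose that the system depends on $\theta$ only through $\phi=k\cdot\theta$, where $k$ is primitive and may depend on $\e$. Let $\M_\e$ be normally hyperbolic invariant manifolds converging in $C^1$ to $\T^m\times M$. Then $\F_\e$ depends on $\theta$ only through $\phi$. If $x_\e$ and $y_\e$ lie in the same slice $\F_\e(\phi_\e,M)$ and tend to $p\in M$, then
\begin{equation}\label{eq:slice}
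\dist(x_\e-y_\e,T_pM)=o(|x_\e-y_\e|).
\end{equation}
\end{lemma}

\begin{proof}
Translations by the subgroup $\{k\cdot\theta=0\bmod2\pi\}$ commute with the flow. By Theorem \ref{thm:HPS}, $\M_\e$ is locally maximal, so small translations in this subgroup preserve it. The subgroup is connected because $k$ is primitive, so all of its translations preserve $\M_\e$. Finally, $C^1$ convergence gives
\begin{equation}\label{eq:secant}
\F_\e(\phi,p_1)-\F_\e(\phi,p_2)=p_1-p_2+o(1)|p_1-p_2|
\end{equation}
uniformly, and \eqref{eq:slice} follows.
\end{proof}

For small $\sigma>0$, we denote by $\chi_\sigma$ a smooth function equal to $1$ within distance $\sigma$ of $M$, equal to $0$ beyond distance $3\sigma$, and satisfying $|D^j\chi_\sigma|\le C_j\sigma^{-j}$. It is obtained by mollifying an indicator function.

\section{Rescaling the angles: a general result}\label{sec:cover}

For an invertible matrix $L$, the variable $\vartheta=L\theta$ ranges over $\T_L=\R^m/2\pi L\Z^m$. Norms on $\T_L\times\R^n$ are computed in the Euclidean coordinates $(\vartheta,x)$. Definition \ref{def:persist} then makes sense with $\T_L$ in place of $\T^m$, even when $L$ depends on $\e$.

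\begin{proposition}\label{prop:cover}
Let $1\le r'\le r$, let $f$ be $C^{r'}$, and let $L=L(\e)\to0$ be invertible. Let $X_\e$ be a complete $C^{r'}$ vector field on $\T_L\times\R^n$ whose $x$-component is $f+O(\e)$. Suppose that, for some $\alpha_\e\in\R^m$, its lifted time-one map differs from
\[
(\vartheta,x)\mapsto(\vartheta+\alpha_\e,\varphi^1(x))
\]
by $o(1)$ in $C^{r'}$. Then $M$ persists in $C^{r'}$ for $X_\e$.
\end{proposition}

\begin{proof}
Round the entries of $L^{-1}$ to obtain an integer matrix $A$. Then $LA=I+L(A-L^{-1})\to I$, and $\vartheta=LA\psi$ defines a finite covering $\T^m\to\T_L$. Lift $X_\e$ to $\T^m\times\R^n$, which does not depend on $\e$.

It suffices to prove the conclusion along a subsequence of any given sequence $\e\to0$. We may thus assume that $(LA)^{-1}\alpha_\e\to\alpha$ in $\T^m$. The time-one maps then converge in $C^{r'}$ to $(\psi,x)\mapsto(\psi+\alpha,\varphi^1(x))$, for which $\T^m\times M$ is $r$-normally hyperbolic.

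Theorem \ref{thm:HPS} gives $r$-normally hyperbolic manifolds $\tilde\M_\e$, converging in $C^{r'}$ and maximal in a fixed neighborhood. The flow and the deck translations commute with the time-one map. Hence they preserve $\tilde\M_\e$, by maximality, and its splitting, which is unique. So $\tilde\M_\e$ descends to $\T_L\times\R^n$. By Lemma \ref{lem:apriori}, every entire orbit with $x\in\U$ stays within $O(\e)$ of $M$, and therefore belongs to this manifold.
\end{proof}

\begin{remark}\label{rm:transport}
Persistence in the variable $\vartheta=L\theta$ implies persistence in $\theta$ whenever $\|L\|\le1$, because the derivatives of $\F_\e$ do not grow. Among systems whose slow equation is $x'=f+O(\e)$, two further operations preserve persistence. One is conjugation by diffeomorphisms that are $o(1)$-close to the identity in $C^{r'}$. The other is modification at distance greater than $\sigma$ from $M$, where $\e=o(\sigma)$. In both cases Lemma \ref{lem:apriori} shows that the maximal invariant sets correspond.
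\end{remark}

\subsection{Proof of Theorem \ref{thm:A}}
Take $L=\e^{1/(2r')}I$. In the slow time, \eqref{eq:main} becomes
\[
\vartheta'=\delta^{-1}L\omega+L\nu+\e Lg(L^{-1}\vartheta,x,\e),\qquad x'=f(x)+\e h(L^{-1}\vartheta,x,\e).
\]
This field is $(\alpha_\e,f)+o(1)$ in $C^{r'}$, with the constant $\alpha_\e=\delta^{-1}L\omega$. In the moving frame $\vartheta-s\alpha_\e$ it converges to $(0,f)$ in $C^{r'}$, uniformly in $s$. The time-one maps in that frame therefore converge in $C^{r'}$, and Proposition \ref{prop:cover} and Remark \ref{rm:transport} apply. \qed

\begin{remark}\label{rm:abs}
Absolute normal hyperbolicity, as used in \cite{NP}, amounts to strict inequalities between suprema of norms of the derivative at one time, restricted to the invariant bundles. These also pass to $\M_\e$, since the maps and the splittings converge.
\end{remark}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

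\subsection{Persistence below the threshold}
Put $\lambda=\delta$ in case $(i)$ and $\lambda=\delta^{q/(q+1)}$ in case $(ii)$. By the assumption on $\ell$, the ratio $\e/\lambda$ is a positive power of $\e$. Fix a positive power $\sigma$ of $\e$ such that $\e\sigma^{-4}=o(\lambda)$. By Remark \ref{rm:transport}, we may replace $h$ by $\chi_\sigma h$.

\begin{lemma}\label{lem:osc}
Uniformly over all solutions of the modified system and all $s\in[0,1]$,
\[
H(s):=\int_0^s\chi_\sigma(x)\,\partial_\theta h(\theta,x,\e)=O(\sigma^{-3}\delta/\lambda).
\]
\end{lemma}

\begin{proof}
In case $(i)$ this is trivial. In case $(ii)$ we may assume that $x([0,1])$ meets the support of $\chi_\sigma$. Then $x_0(s)=\varphi^s(x(0))$ stays within $O(\sigma)$ of $M$, and $x-x_0=O(\e)$ in $C^1[0,1]$.

Write $h=\sum h_k(x,\e)e^{ik\cdot\theta}$ and put $K=\sigma^{-1/(2\tau+2)}$. The terms with $|k|>K$ contribute less than any power of $\e$. For $0<|k|\le K$, set $w=k\cdot\omega(x(s))$ and $w_0=k\cdot\omega(x_0(s))$. By \eqref{eq:type}, for small $\e$ and all $s\in[0,1]$,
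\[
\max_{j\le q}|w_0^{(j)}|\ge\gamma K^{-\tau}-CK\sigma\ge2\sigma^{1/2},\qquad\max_{j\le q+1}|w_0^{(j)}|\le CK\le\sigma^{-1/2}.
\]
So $[0,1]$ splits into $O(\sigma^{-1})$ intervals, on each of which $|w_0^{(j)}|\ge\sigma^{1/2}$ for a single $j\le q$.

We use the standard sublevel estimate: if $|u^{(j)}|\ge c$ on an interval, with $j\ge1$, then $\{|u|\le y\}$ has measure at most $C_j(y/c)^{1/j}$. It shows that $\{|w_0|\le y\}$ has measure at most $C\sigma^{-2}y^{1/q}$ for all $y>0$. Summing over $y=2^i\lambda$ gives the first of the bounds
\begin{equation}\label{eq:two}
\int_0^1\frac{\lambda^2}{w_0^2+\lambda^2}\le C\sigma^{-2}\lambda^{1/q},\qquad\int_0^1\frac{|w_0'|}{w_0^2+\lambda^2}\le\frac{C}{\sigma\lambda}.
\end{equation}
For the second, an interval with $j\ge1$ consists of at most $q$ intervals of monotonicity of $w_0$, each contributing at most $\pi/\lambda$. On an interval with $j=0$, the integrand is at most $1/(2\sigma\lambda)$. Since $|w-w_0|+|w'-w_0'|\le CK\e\le\lambda$, the bounds \eqref{eq:two} also hold for $w$.

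Now write $\chi_\sigma h_ke^{ik\cdot\theta}=be^{i\Theta}$ with $\Theta'=w/\delta$. Then $\|b\|_{C^1[0,1]}\le C\sigma^{-1}\|h_k\|_{C^1}$. Insert the identity
\[
e^{i\Theta}=\frac{\lambda^2}{w^2+\lambda^2}e^{i\Theta}-i\delta\,\frac{w}{w^2+\lambda^2}\,(e^{i\Theta})'
\]
and integrate the second term by parts. As $\lambda^{1/q}=\delta/\lambda$, \eqref{eq:two} yields
\[
\Big|\int_0^sbe^{i\Theta}\Big|\le C\sigma^{-3}\frac{\delta}{\lambda}\,\|h_k\|_{C^1}.
\]
The lemma follows because $\sum|k|\,\|h_k\|_{C^1}$ is bounded.
\end{proof}

Put $\vartheta=\sigma\delta\theta$, so that $\vartheta'=O(\sigma)$ and $x'=f+O(\e)$. The variational equations for a tangent vector $(u,\xi)$ are
\[
u'=o(1)u+o(1)\xi,\qquad\xi'=(Df(x)+o(1))\xi+Q'u,\qquad Q=\frac{\e H}{\sigma\delta}.
\]
By Lemma \ref{lem:osc}, $Q=O(\e\sigma^{-4}/\lambda)=o(1)$. Hence $\tilde\xi=\xi-Qu$ satisfies $\tilde\xi'=(Df(x)+o(1))\tilde\xi+o(1)u$. By Gr\"onwall's inequality, the time-one map differs from $(\vartheta,\varphi^1(x))$ by $o(1)$ in $C^1$. Proposition \ref{prop:cover} proves $(i)$ and $(ii)$.

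\subsection{Crossing a resonance}
We prove $(iii)$. We may assume that $k$ is primitive and that $\ell=1+1/q$. Put $w=k\cdot\omega$ and $T=\e^{1/q}$, so that $\delta=T\e$.

Since $f(x_*)\ne0$, there are flow-box coordinates $(z,y)\in\R\times\R^{n-1}$ centered at $x_*$ in which $f=(1,0)$ and $M=\{y\in M'\}$. Let $N$ be a complement of $T_0M'$ in $\R^{n-1}$, and let $e\in N$ be a unit vector. We have $w(s,0)=\alpha s^q(1+O(s))$ with $\alpha\ne0$. Fix a small $s_0>0$, and a smooth field $v$ equal to $(0,e)$ near $[-s_0,s_0]\times\{0\}$. Take
\[
\nu=g=0,\qquad h=a\,v(x)\sin\phi,\qquad\phi=k\cdot\theta,
\]
where $a\in(0,1)$ will be chosen small. Suppose that this perturbation does not break $M$.

By transversality, each slice $\F_\e(\phi_0,M)$ meets $\{0\}\times N$ near the origin. By Lemma \ref{lem:apriori}, the intersection point has norm $O(a\e)$. For $|s|\le s_0$, the orbit through this point satisfies
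\[
z=s,\qquad y'=a\e e\sin\phi,\qquad\delta\phi'=w(s,y).
\]
Thus $y(s)\in N$, and $w(s,y(s))-w(s,0)=O(a\e)$ in $C^1$.

In the variable $u=s/T$ we have $\phi_u=\alpha u^q(1+O(Tu))+O(a)$. For large $R$ and $R\le|u|\le s_0/T$, we get $|\phi_u|\ge|\alpha||u|^q/4$ and $|\phi_{uu}|\le C|u|^{q-1}$. Integration by parts shows that this range contributes $O(R^{-q})$ to $\int e^{i\phi}du$. Therefore
\[
\frac1T\int_{-s_0}^{s_0}e^{i\phi}ds=e^{i\phi_0}\big(I_q+O(R^{-q})+O(aR^2)+o(1)\big),\qquad I_q=\int_\R e^{i\alpha u^{q+1}/(q+1)}du.
\]
The real part of this Fresnel integral is a positive multiple of $\cos\frac{\pi}{2q+2}$, so $I_q\neq0$. Choose $R$, and then $a$, so that the error is at most $|I_q|/2$ for small $\e$. Take the two orbits $(\phi_1,y_1)$ and $(\phi_2,y_2)$ for which $e^{i\phi_0}I_q=\pm i|I_q|$. Then
\begin{equation}\label{eq:jump}
\big|(y_1-y_2)(s_0)-(y_1-y_2)(-s_0)\big|\ge a|I_q|\delta.
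\end{equation}

On the other hand, $|\phi_2'|\ge c/\delta$ near $s=\pm s_0$. So there is $\tilde s=s+O(\delta)$ with $\phi_2(\tilde s)=\phi_1(s)$ modulo $2\pi$. The points $(s,y_1(s))$ and $(\tilde s,y_2(\tilde s))$ lie in the same slice, and their $y$-components lie in $N$. By \eqref{eq:slice}, $y_1(s)-y_2(\tilde s)=o(\delta)$. Also $y_2(\tilde s)-y_2(s)=O(\e\delta)$. This contradicts \eqref{eq:jump}.

\subsection{Remaining in a resonance}
We prove $(iv)$, with $k$ primitive and $\ell=1$. Put $w=k\cdot\omega$ and $x_0(s)=\varphi^s(x_*)$. Choose $e\in T_{x_*}M$ with $Dw(x_*)e=1$, and a constant vector $v\notin T_{x_*}M$. Take $\nu=g=0$ and $h=v\sin\phi$, and suppose that $M$ is not broken.

Fix a large $R$. Consider the orbits starting at $\phi=\pi/2$, $x=\F_\e(\pi/2,p_j)$, where $p_1=x_*$ and $p_2=x_*+\e Re+o(\e)\in M$. Write $x=x_0(s)+\e\zeta$. By Lemma \ref{lem:apriori}, \eqref{eq:fiber} and \eqref{eq:secant}, these orbits converge along a subsequence to solutions $(\phi_j,\zeta_j)$ of
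\[
\phi'=Dw(x_0)\zeta,\qquad\zeta'=Df(x_0)\zeta+v\sin\phi.
\]
Here $\zeta_2(0)=\zeta_1(0)+Re$, and $\zeta_1(0)$ is bounded independently of $R$.

For $0\le s\le3\pi/R$ we have $\phi_1'=O(1)$ and $\phi_2'=R+O(1)$. Hence $\phi_2-\phi_1$ crosses $2\pi$ transversally at a time $s_1=2\pi/R+O(R^{-2})$. The approximating orbits then lie in a common slice at times tending to $s_1$. By \eqref{eq:slice}, $(\zeta_2-\zeta_1)(s_1)$ is tangent to $M$. Variation of constants now shows that $T_{x_*}M$ contains
\[
\int_0^{s_1}(D\varphi^s(x_*))^{-1}v\,(\sin\phi_2-\sin\phi_1)\,ds=-\frac{2\pi}{R}v+O(R^{-2}).
\]
This is false for large $R$. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

Clearly $(a)$ implies $(b)$. We first prove that $(c)$ implies $(a)$. Divisors of every size between $\delta$ and $1$ may be present. Removing a harmonic with a small divisor shifts the angles by a large amount along $V$, so the harmonics cannot all be removed at once. We remove them one scale at a time, contracting the angles along $V$ after each scale. The last four subsections prove that $(b)$ implies $(c)$.

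\subsection{The setting}\label{sec:setting}
Assume $(c)$. We may suppose that $\ell\ge2$. Fix an integer $J>\ell r(r+6)$ and put $\sigma=\delta^{1/J}$. Then
\begin{equation}\label{eq:slack}
\e\sigma^{-r(r+6)}\to0.
\end{equation}
When $\lambda$ is a power of $\sigma$, put $L_\lambda=\lambda\Pi+(I-\Pi)$. In the variable $\vartheta=L_\lambda\theta$, the harmonic $e^{ik\cdot\theta}$ has wave vector $L_\lambda^{-1}k$.

A family $Y$ of functions or vector fields on $\T_{L_\lambda}\times\R^n$, indexed by $\e$, is said to belong to $S(\mu)$ if
\[
|\partial_\vartheta^i\partial_x^jY|\le C_{ij}\,\mu\,\sigma^{-j}\qquad\text{for all }i,j\ge0,
\]
with constants independent of $\e$. Since $|L_\lambda^{-1}k|\ge|k|$, this is equivalent to the following bounds on the Fourier coefficients:
\begin{equation}\label{eq:fourier}
|\partial_x^jY_k|\le C'_{ij}\,\mu\,\sigma^{-j}(1+|L_\lambda^{-1}k|)^{-i}\qquad\text{for all }i,j\ge0.
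\end{equation}
In particular, deleting any set of harmonics preserves $S(\mu)$. The bracket $[X,Y]=DY\,X-DX\,Y$ maps $S(\mu)\times S(\tilde\mu)$ into $S(\mu\tilde\mu/\sigma)$.

If $Y\in S(\e\sigma^2)$, its flow $\Psi_t$, $|t|\le1$, has bounded derivatives of all orders in the variables $(\vartheta,x/\sigma)$. Hence composition with $\Psi_t$ preserves each $S(\mu)$. It follows that $\Psi_t-\id\in S(\e\sigma^2)$, that $D\Psi_t-I\in S(\e\sigma)$, and that the pullback $\Psi_t^*$ preserves each $S(\mu)$.

Let $\rho>0$ be a smooth function, equal to $|\omega|$ near $M$ and constant outside a compact set. Define the $V$-valued function
\[
\omega_\sigma=\rho\omega_0+\chi_\sigma\Pi(\omega-\rho\omega_0).
\]
The second term is in $S(\sigma)$, because $\omega-\rho\omega_0$ vanishes on $M$. So $\omega_\sigma$ and $D\omega_\sigma$ are in $S(1)$. By the definition of $V$, the function $(I-\Pi)\omega$ vanishes to infinite order on $M$. Hence $\chi_\sigma(I-\Pi)\omega\in S(\delta^N)$ for every $N$.

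By Remark \ref{rm:transport}, we may replace $\omega$ by $\omega_\sigma+\chi_\sigma(I-\Pi)\omega$. In the original time, the system then has the following form with $\lambda=1$:
\begin{equation}\label{eq:form}
X=X^0_\lambda+X^1_\lambda+R,\qquad X^0_\lambda=(\lambda\omega_\sigma,0),\quad X^1_\lambda=\delta(L_\lambda\nu,f),\quad R\in S(\delta\e).
\end{equation}

\subsection{The normal form at one scale}

\begin{lemma}\label{lem:nf}
Let $X$ have the form \eqref{eq:form}, with $\delta\sigma^{-6}\le\lambda\le1$, and let $N\ge1$. There is a diffeomorphism $\Psi$ with $\Psi-\id\in S(\e\sigma^2)$ such that
\[
\Psi^*X=X^0_\lambda+X^1_\lambda+Z+E,\qquad Z\in S(\delta\e),\quad E\in S(\delta^N),
\]
where $Z$ contains only harmonics with $|\Pi k|<\sigma\lambda$.
\end{lemma}

\begin{proof}
We use the standard method of Lie transforms. Take $\gamma$ and $\tau$ from \eqref{eq:dio} for $\eta=1/(4J)$, and put $K=\sigma^{-1/(4\tau)}$. Suppose that $|k|\le K$ and $|\Pi k|\ge\sigma\lambda$. Then $|\Pi k|^\eta\ge\delta^\eta=\sigma^{1/4}$, so $|k\cdot\omega_0|\ge\gamma\sigma^{1/2}|\Pi k|$. For $w_k=k\cdot\omega_\sigma$ it follows, uniformly in these $k$, that
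\begin{equation}\label{eq:div}
\frac{w_k}{k\cdot\omega_0}-\rho\in S(\sigma^{1/2}),\qquad\text{and hence}\qquad\frac1{w_k}\in S(\sigma^{-2}\lambda^{-1}).
\end{equation}

Suppose that $X=X^0_\lambda+X^1_\lambda+Z+P$, with $Z$ as in the statement and $P\in S(\mu)$, $\mu\le\delta\e$. Initially $Z=0$ and $P=R$. Write $P=P^{\rm res}+P^{\rm nr}+P^{\rm tail}$. Here $P^{\rm res}$ contains the harmonics with $|\Pi k|<\sigma\lambda$, and $P^{\rm nr}$ contains the other harmonics with $|k|\le K$. By \eqref{eq:fourier}, $P^{\rm tail}\in S(\mu\sigma^j)$ for every $j$.

The equation $[X^0_\lambda,Y]=P^{\rm nr}$ is solved by
\[
Y^x_k=\frac{P^x_k}{iw_k},\qquad Y^\vartheta_k=\frac{P^\vartheta_k+\lambda D\omega_\sigma Y^x_k}{iw_k},
\]
where $k$ ranges over the harmonics of $P^{\rm nr}$. By \eqref{eq:div}, $Y\in S(\mu\lambda^{-1}\sigma^{-4})\subset S(\e\sigma^2)$. Let $\Psi_t$ be the flow of $Y$. Since $\frac{d}{dt}\Psi_t^*X=\Psi_t^*[Y,X]$, we obtain
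\[
\Psi_1^*X=X^0_\lambda+X^1_\lambda+(Z+P^{\rm res})+P_+,
\]
where
\[
P_+=P^{\rm tail}+\int_0^1\Psi_t^*\big[Y,\;X-X^0_\lambda-(1-t)P^{\rm nr}\big]\,dt.
\]
The second entry of the bracket is in $S(\delta)$. Therefore
\begin{equation}\label{eq:gain}
P_+\in S(\mu\delta\lambda^{-1}\sigma^{-5})\subset S(\mu\sigma).
\end{equation}
Repeating this step $NJ$ times proves the lemma.
\end{proof}

\subsection{Sufficiency}\label{sec:suff}
Apply Lemma \ref{lem:nf} with $N=2r+3$, set the remainder $E$ aside, and replace $\vartheta$ by $L_\sigma\vartheta$. This takes $X^0_\lambda+X^1_\lambda$ to $X^0_{\sigma\lambda}+X^1_{\sigma\lambda}$. The harmonics of $Z$ satisfy $|L_{\sigma\lambda}^{-1}k|\le1+|L_\lambda^{-1}k|$. By \eqref{eq:fourier}, the image of $Z$ is again in $S(\delta\e)$. We have recovered the form \eqref{eq:form}, with $\sigma\lambda$ in place of $\lambda$.

Do this for $\lambda=1,\sigma,\dots,\sigma^{J-6}$. The number of steps does not depend on $\e$, and we end with \eqref{eq:form} for $\lambda=\delta\sigma^{-5}$. Finally, multiply all angles by $\sigma^{r+6}$ and pass to the slow time. Then $X^0_\lambda$ becomes $(\sigma^{r+1}\omega_\sigma,0)$, which is $o(1)$ in $C^r$, and $X^1_\lambda$ becomes $(0,f)+o(1)$. The term $R$ becomes $O(\e\sigma^{-r(r+6)})$ in $C^r$, which is $o(1)$ by \eqref{eq:slack}.

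It remains to restore the finitely many remainders $E$. Each is $O(\delta^{N-1})$ in $C^r$ when it is created. The later nonlinear changes of variables are $C^{r+1}$-close to the identity. The later linear ones have norm at most $1$, and the product of the norms of their inverses is at most $\delta^{-2}$. In the slow time, each remainder thus ends with $C^r$ norm $O(\delta^{N-2-2r})=O(\delta)$.

The full transformed field is therefore $(0,f)+o(1)$ in $C^r$, and its $x$-component is $f+O(\e)$. Proposition \ref{prop:cover} applies with $L=\sigma^{r+6}L_\lambda$. Undoing the changes of variables one at a time, by Remark \ref{rm:transport}, proves $(a)$.

\subsection{Necessity of a constant direction}
From now on we assume $(b)$. Suppose that $\omega/|\omega|$ is not constant on $M$. As $M$ is connected, it contains a $C^1$ curve along which, at some point, $\omega$ and its derivative are linearly independent. If the direction is nonconstant on some orbit, take the curve to be that orbit.

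For some real vector $k$, the function $k\cdot\omega$ has a simple zero on this curve. Simple zeros survive small changes of $k$, so $k$ may be taken rational, and then integer. If the curve is an orbit, Theorem \ref{thm:C}$(iii)$ applies with $q=1$. Otherwise the direction is constant on every orbit, and Theorem \ref{thm:C}$(iv)$ applies. In both cases $M$ is broken for $\ell=2$, contrary to $(b)$. Hence $\omega=|\omega|\omega_0$ on $M$.

\subsection{A limit system when the arithmetic condition fails}
Suppose that \eqref{eq:dio} fails for some $\eta>0$ and all $\gamma,\tau$. Then there are $k_i\ne0$ with
\[
|k_i\cdot\omega_0|<(2|k_i|)^{-i}|\Pi k_i|^{1+\eta}.
\]
For $i\ge\eta$ this inequality survives division of $k_i$ by a common factor, so we take $k_i$ primitive. Put $w_i=k_i\cdot\omega$ and $\lambda_i=(2|k_i|)^{-i/2}|\Pi k_i|^{1+\eta}$. Then
\begin{equation}\label{eq:seq}
\lambda_i\to0,\qquad|k_i|=\lambda_i^{-o(1)},\qquad\max_M|w_i|=o(\lambda_i),\qquad|\Pi k_i|\ge\lambda_i^{1/(1+\eta)}.
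\end{equation}

\begin{lemma}\label{lem:W}
There are $\beta>0$ and numbers $0<d_i\le C\lambda_i^\beta$ such that, along a subsequence,
\[
W_i(p,\xi):=\lambda_i^{-1}w_i(p+d_i\xi)\longrightarrow W(p,\xi)
\]
locally uniformly on $M\times\R^n$. The limit is a polynomial in $\xi$ with coefficients continuous in $p$. It is nonconstant in $\xi$ for some $p$, and $W(p,\xi+e)=W(p,\xi)$ for all $e\in T_pM$.
\end{lemma}

\begin{proof}
The space $V$ is spanned by finitely many values of derivatives of $\omega$, say of order at most $j_0$, where $j_0\ge1$. So $\max_M|D^jw_i|\ge c|\Pi k_i|$ for some $j\le j_0$. By \eqref{eq:seq}, this $j$ is at least $1$ for large $i$. Put $\beta=\eta/((1+\eta)j_0)$ and fix an integer $j_1\ge j_0$ with $\beta j_1>1$. Let $d_i$ be the largest number such that
\[
d_i^{\,j}\max_M|D^jw_i|\le\lambda_i\qquad\text{for }1\le j\le j_1.
\]
Then $d_i\le C\lambda_i^\beta$.

Expand $W_i$ in $\xi$ to order $j_1$. The constant term tends to zero. So does the remainder, which is $O(|k_i|d_i^{\,j_1+1}/\lambda_i)$ on compact sets. The other coefficients are bounded, and the largest has norm bounded away from zero. They lie in fixed finite-dimensional spaces of continuous functions on $M$, since $w_i$ is linear in $k_i$. A subsequence therefore converges as claimed.

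Given $e\in T_pM$, choose $p_i=p+d_i(e+o(1))\in M$. Then $W_i(p_i,\xi)=W_i(p,\xi+e+o(1))$, and the last assertion follows.
\end{proof}

Choose $x_*\in M$ and $\xi_0\in\R^n$ such that the linear form $c=\partial_\xi W(x_*,\xi_0)$ is nonzero. Put $x_0(s)=\varphi^s(x_*)$ and fix an integer $\ell>1/\beta$.

Let $a\in(0,1]$, $\kappa>0$ and a compactly supported smooth field $v$ be given. Define $\e_i$ by $\e_i^\ell=\lambda_i/\kappa$; we may assume that these numbers are distinct. For $\e=\e_i$, take $g=0$ and
\begin{align*}
\nu&=-\kappa W(x_*,\xi_0)\,k_i/|k_i|^2,\\
\e_ih&=f(x-d_i\xi_0)-f(x)+a\,d_i\,v(x-d_i\xi_0)\sin(k_i\cdot\theta).
\end{align*}
For all other $\e$, take the perturbation to be zero. It is admissible, because $d_i|k_i|^j/\e_i\to0$ for every $j$. So $(b)$ provides normally hyperbolic manifolds converging in $C^1$. They still converge in $C^1$ in the variable $\tilde x=x-d_i\xi_0$, which satisfies
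\[
\tilde x'=f(\tilde x)+a\,d_i\,v(\tilde x)\sin\phi,\qquad\phi=k_i\cdot\theta.
\]
Write $\tilde x=x_0(s)+ad_i\zeta$. As $i\to\infty$, the equations for $(\phi,\zeta)$ converge to
\begin{equation}\label{eq:limit}
\phi'=\kappa\big(W(x_0,\xi_0+a\zeta)-W(x_*,\xi_0)\big),\qquad\zeta'=Df(x_0)\zeta+v(x_0)\sin\phi.
\end{equation}

We regard $\phi$ as a real variable. A \emph{limit solution} is a solution of \eqref{eq:limit} that is a locally uniform limit of orbits in these manifolds, along one fixed subsequence. Consider the orbits starting in the fiber over $x_*$ with phases $\pm\pi/2$. By Lemma \ref{lem:apriori} and \eqref{eq:fiber}, the subsequence can be chosen so that they give limit solutions $(\phi_\pm,\zeta_\pm)$ with
\begin{equation}\label{eq:bounds}
\phi_\pm(0)=\pm\pi/2,\qquad|\zeta_\pm(0)|\le C_0,\qquad\dist(\zeta_\pm(s),T_{x_0(s)}M)\le C_0\quad(s\in\R).
\end{equation}
The constant $C_0$ depends on $a,\kappa,v$ only through a bound for $\int_s^{s+1}|v(\tilde x)|$, valid for all $s$ and all large $i$.

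The next lemma is an ordering property of the kind used in converse KAM theory \cite{MP}.

\begin{lemma}\label{lem:order}
For any two limit solutions and any $j\in\Z$, the function $\phi_1-\phi_2-2\pi j$ does not take both positive and negative values.
\end{lemma}

\begin{proof}
If it did, the approximating orbits would lie in a common slice at times accumulating at some $s_*$. By \eqref{eq:slice}, at $s_*$ we would have $\phi_1-\phi_2=2\pi j$ and $\zeta_1-\zeta_2\in T_{x_0(s_*)}M$. By Lemma \ref{lem:W} and the invariance of $TM$, system \eqref{eq:limit} descends to the quotient of $\zeta$ by $T_{x_0(s)}M$. Uniqueness of solutions in the quotient gives $\phi_1-\phi_2\equiv2\pi j$, a contradiction.
\end{proof}

We now choose $v$, $a$ and $\kappa$ so as to contradict Lemma \ref{lem:order}.

\subsection{The case of a regular point}
Suppose that $f(x_*)\ne0$. We use a short kick followed by shear, as in Zaslavsky's map \cite{Za}. Choose $v_0\in\R^n$ with $cv_0=1$. In a fixed flow box $(z,y)$ centered at $x_*$, let
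\[
v=b_\varsigma(z)\,\chi(y)\,v_0.
\]
Here $\chi$ is a fixed cutoff function with $\chi(0)=1$, and $b_\varsigma\ge0$ is smooth, has integral $1$, and is supported in $[-\varsigma,\varsigma]$.

For large $i$ we have $z'\ge1/2$ in the box. So each passage through the box contributes a bounded amount to $\int|v(\tilde x)|$, and each passage that meets the support of $v$ takes a time bounded from below. Hence $C_0$ is independent of $\varsigma$, $a$ and $\kappa$. Consequently $\zeta_\pm$ are bounded on a fixed interval around $0$, independently of these parameters.

Let $\Delta=\phi_+-\phi_-$. Since $\Delta(0)=\pi$, Lemma \ref{lem:order} gives $0\le\Delta\le2\pi$. If $s_0$ and $a$ are small, independently of $\kappa$ and $\varsigma$, continuity of $\partial_\xi W$ gives
\[
|\Delta'-\kappa a\,c(\zeta_+-\zeta_-)|\le\kappa a/4\qquad\text{on }[-s_0,s_0].
\]
Moreover $\phi_\pm'=O(\kappa)$ on this interval. For $\varsigma\le s\le s_0$ we therefore have
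\[
\zeta_\pm(s)-\zeta_\pm(-s)=\pm v_0+O(s_0)+O(\kappa\varsigma).
\]
Fix $s_0$ and $a$ small, then $\kappa>8\pi/(as_0)$, and then $\varsigma\le s_0/2$ with $\kappa\varsigma$ small. We obtain $\Delta'(s)-\Delta'(-s)\ge\kappa a$ on $[s_0/2,s_0]$. Integrating over this interval gives $4\pi\ge\kappa as_0/2$, a contradiction.

\subsection{The case of an equilibrium}
Suppose that $f(x_*)=0$. We work in $N=\R^n/T_{x_*}M$, with the quotient inner product. There $Df(x_*)$ induces a hyperbolic operator $B$, and $c$ induces a nonzero linear form. Solving Lyapunov's equation on the stable and unstable subspaces gives a symmetric operator $P$ with $\langle P\zeta,B\zeta\rangle\le-|\zeta|^2$. This $P$ is necessarily invertible. Let $v_0=P^{-1}c^{\mathsf T}\ne0$, and fix a field $v$ such that $v(x_*)$ represents $v_0$. Then $C_0$ is independent of $a$ and $\kappa$.

Since $x_0$ is constant, time translates of $(\phi_+,\zeta_+)$ are also limit solutions. By Lemma \ref{lem:order}, $\phi=\phi_+$ has the following property:
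\begin{equation}\label{eq:shift}
s\mapsto\phi(s+t)-\phi(s)-2\pi j\ \text{ never takes both signs}\qquad(t\in\R,\ j\in\Z).
\end{equation}
Fix $\Gamma>0$, put $\kappa=\Gamma/a$, and let $a\to0$. By \eqref{eq:bounds}, a subsequence of these solutions converges to a solution in $\R\times N$ of
\[
\phi'=\Gamma c\zeta,\qquad\zeta'=B\zeta+v_0\sin\phi.
\]
It has $\phi(0)=\pi/2$ and bounded $\zeta$, and it still satisfies \eqref{eq:shift}. Taking $j=0$ and $t$ small shows that $\phi$ is monotone.

Consider the Lyapunov function of Lur'e type
\[
\mathcal E=\tfrac12\langle P\zeta,\zeta\rangle+\Gamma^{-1}\cos\phi.
\]
It is bounded along the solution, and the choice of $v_0$ gives $\mathcal E'\le-|\zeta|^2$. So $\zeta\in L^2(\R)$. As $\zeta'$ and $\zeta''$ are bounded, both $\zeta$ and $\zeta'$ tend to zero at $\pm\infty$. Hence $\sin\phi\to0$, and $\phi$ has limits $\phi(\pm\infty)\in\pi\Z$.

The solution is not constant, so $\mathcal E$ has different limits at the two ends. Thus $\phi(+\infty)-\phi(-\infty)$ is an odd multiple of $\pi$. Since $\phi(s+t)-\phi(s)\to0$ as $s\to\infty$, \eqref{eq:shift} with $j=\pm1$ gives $|\phi(s+t)-\phi(s)|\le2\pi$. It follows that $\phi$ runs monotonically between $0$ and $\pi$, so $\sin\phi\ge0$.

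Integrate the identity
\[
(cB^{-1}\zeta)'=\Gamma^{-1}\phi'+cB^{-1}v_0\sin\phi
\]
over $\R$. It shows that $cB^{-1}v_0\neq0$ and that $\int_\R\sin\phi\,ds=C_1/\Gamma$, where $C_1=\pi/|cB^{-1}v_0|$. The Green function of the hyperbolic equation $\zeta'=B\zeta$ is bounded, so $\sup|\zeta|\le C\int_\R\sin\phi\,ds$. Hence $|\phi'|\le C_2$, with $C_2$ independent of $\Gamma$. But then
\[
2=\int_\R|\phi'|\sin\phi\,ds\le C_1C_2/\Gamma,
\]
which is false for large $\Gamma$.

Both cases are impossible, so \eqref{eq:dio} holds. This completes the proof of Theorem \ref{thm:B}. \qed

\section{Proof of Theorem \ref{thm:D}}\label{sec:D}

$(i)$ The averaging transformation of order $\ell$ is periodic in $t$ and differs from the identity by $O(\e)$ in $C^1$. It brings the system to the form \eqref{eq:periodic}, with $f$ of class $C^{j-\ell+1}$ and a remainder of class $C^{j-\ell}$; see \cite[Lemma 2.9.1]{SVM} and \cite[Section 1.2]{NP}. Theorem \ref{thm:A} with $r'=1$ gives $r$-normally hyperbolic manifolds converging in $C^1$. Both properties survive the return to the original variables. There the flow is of class $C^r$, so the manifolds are $C^r$ by Theorem \ref{thm:HPS}.

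$(ii)$ We may suppose that $\ell\ge2$. Sections \ref{sec:setting}--\ref{sec:suff} use only that the range of $\Pi$ contains $V$ and that \eqref{eq:dio} holds. As $\omega_0$ is Diophantine, we may take $\Pi=I$ there.

Let $\nu$ and $\bar F$ be the $\theta$-averages of $G$ and $F$. After replacing $\omega$ by $\omega_\sigma$, the field is $X^0_1+X^1_1+Z+P$. Here $Z=\delta(0,\bar F-f)\in S(\delta\e)$, and $P\in S(\delta)$ has zero average. Perform one step of the proof of Lemma \ref{lem:nf}, with $\lambda=1$ and $\mu=\delta$. Then $P^{\rm res}=0$. Since $J>12$, we have $\delta\sigma^{-6}\le\delta^{1/2}\le\e$. Therefore $Y\in S(\delta\sigma^{-4})\subset S(\e\sigma^2)$, and \eqref{eq:gain} gives $P_+\in S(\delta^2\sigma^{-5})\subset S(\delta\e)$.

The new field has the form \eqref{eq:form}, so Section \ref{sec:suff} provides the manifolds. They lie within $O(\e)$ of $\T^m\times M$, where $\omega_\sigma=\omega$, and are thus invariant for the original system. Finally, the systems in $(ii)$ include all systems \eqref{eq:main} with admissible perturbations. Necessity when $V=\R^m$ therefore follows from Theorem \ref{thm:B}. \qed

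\end{document}
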